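\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bX}{{\mathbb X}}
\newcommand{\bY}{{\mathbb Y}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\tX}{\tilde{\bX}}
\newcommand{\tY}{\tilde{\bY}}
\newcommand{\Kur}{\operatorname{Kur}}
\newcommand{\tKur}{\widetilde{\Kur}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pt}{\mathrm{pt}}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
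\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\title{Coefficients and normalisations for theories of virtual counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which rings of coefficients, and which values on the orbifolds
$\pt/\Gamma$, are realised by a symmetric theory of virtual counts in the sense
of Abouzaid. The ring must be a $\bQ$-algebra; at an odd prime, the obstruction
comes from Steenrod operations on the Thom class of a piecewise linear bundle.
Over any $\bQ$-algebra, the count of $\pt/\Gamma$ can be prescribed arbitrarily
for the directly indecomposable groups of odd order, and these values determine
it for all other groups. This proves Abouzaid's conjecture that non-standard
normalisations exist. We also show that a theory is not determined by its
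normalisation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Even when a moduli space of pseudo-holomorphic curves is a finite set which is
cut out transversely, one cannot count its elements without deciding what a
curve with automorphism group $\Gamma$ contributes. The traditional answer is
$1/|\Gamma|$, and Floer theory on a general symplectic manifold was accordingly
first constructed with rational coefficients \cite{FO,Pardon}.

In \cite{A}, Abouzaid isolated what Floer theory requires of such a count in the
notion of a \emph{theory of virtual counts}. This assigns an element of a ring
$\Bbbk$ to each oriented Kuranishi presentation of virtual dimension $0$,
possibly with corners, in a way which is multiplicative and vanishes on
boundaries. The charts are topological manifolds with locally linear group
actions. His main result \cite[Theorem 1.9]{A} is that, over a field of
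characteristic $0$, there is a symmetric theory with the \emph{standard
normalisation} $\pt/\Gamma \mapsto 1/|\Gamma|$. He conjectured that other
normalisations occur, and expected that the normalisation does not determine the
theory \cite[Remark 1.8]{A}. Integer valued counts have since been constructed
by Bai and Xu \cite{BX1}, following ideas of Fukaya--Ono and Parker. They have
been applied to Floer theory \cite{BX2,Rez,BX3}, and refined to bordism classes
\cite{AB}. These constructions require the charts to be smooth and normally
complex, so they leave open the question of which rings carry a theory in the
sense of \cite{A}.

Our aim is to answer both questions, about coefficients and about
normalisations, by a necessary and sufficient condition.

\subsection{The possible normalisations}

The definitions are recalled in Section \ref{sec:kur}. We always require that a
theory assign $1$ to a point, and we call the function
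$w(\Gamma) = \#(\pt/\Gamma)$ its \emph{normalisation}.

\begin{thm} \label{thm:main}
Let $\Bbbk$ be a commutative ring, and let $w$ be a $\Bbbk$-valued function on
isomorphism classes of finite groups, with $w(1)=1$. There is a symmetric theory
of virtual counts with coefficients in $\Bbbk$ and normalisation $w$ if and only
if the following conditions hold:
\begin{enumerate}
\item $\Bbbk$ is a $\bQ$-algebra,
\item $w(\Gamma \times \Gamma') = w(\Gamma) w(\Gamma')$ for all $\Gamma$ and
$\Gamma'$, and
\item the function $\lambda$ defined recursively by the sum over subgroups
\begin{equation} \label{eq:lambda}
|\Gamma| \, w(\Gamma) = \sum_{H \subset \Gamma} \lambda(H)
\end{equation}
vanishes on all groups of even order.
\end{enumerate}
Over a $\bQ$-algebra, every function on the non-trivial, directly
indecomposable groups of odd order extends uniquely to such a normalisation.
\end{thm}

For example, there is a theory in which the count of $\pt/\Gamma$ is the
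proportion of elements of $\Gamma$ which have odd order. There is another in
which it vanishes for all non-trivial groups of odd order. The first example,
together with Condition (3), shows that the value $1/|\Gamma|$ is forced exactly
when $\Gamma$ is a $2$-group. By \cite[Part 2]{A}, each of these theories
determines a multifunctor from flow categories to chain complexes.

To see that there is further freedom, let $p$ be an odd prime, and write $\bC_a$
for the character $\zeta \mapsto \zeta^a$ of the group $\mu_{p^2}$ of roots of
unity. Let $\bY_p$ be the Kuranishi chart given by the $\mu_{p^2}$-equivariant
map $z \mapsto z^p$ from $\bC_1$ to $\bC_p$.

\begin{thm} \label{thm:non-unique}
If $\Bbbk$ and $w$ satisfy the conditions of Theorem \ref{thm:main}, the theory
may be chosen to take arbitrarily prescribed values on all the charts $\bY_p$.
\end{thm}

\subsection{The obstruction in positive characteristic}

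The necessity of Condition (1) has nothing to do with products. Call a theory
\emph{additive} if it is only required to be a natural transformation, with no
condition on products or on the count of a point.

\begin{thm} \label{thm:obstruction}
In every additive theory with coefficients in $\Bbbk$, the count of a point lies
in $p\Bbbk$ for each prime $p$. The relations which imply this involve only
global charts whose group is trivial or cyclic of order $p$.
\end{thm}

For $p=2$ this is a consequence of the familiar pitchfork bifurcation, and the
content of the theorem lies at the odd primes. It shows that there is no theory
over $\bZ[1/2]$, over $\bZ_{(p)}$, or over $\bF_p$. The last two rings are
excluded even if one only allows isotropy groups which are $p$-groups.

\begin{rem}
For $p$ odd, the proof uses charts whose common faces are identified by
homeomorphisms which are not smooth. It is thus consistent with \cite{BX1}, and
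it does not decide whether there is a symmetric theory over $\bZ[1/2]$ for
charts which are smooth and oriented, but not normally complex.
\end{rem}

\subsection{Outline of the proofs}

Theorem \ref{thm:obstruction} and the necessity of the conditions in Theorem
\ref{thm:main} are proved in Sections \ref{sec:kur} and \ref{sec:relations}. The
main input is Tsuchiya's theorem \cite{T} on the action of the Steenrod algebra
on the Thom class of $MSPL$. The construction of theories has three steps:
\begin{enumerate}
\item We introduce an algebra $\cB$ spanned by pairs consisting of a group of
odd order and a virtual representation, and prove that it is a polynomial
algebra (Section \ref{sec:types}).
\item We associate to each such pair a fixed locus, or \emph{sector}, of a
Kuranishi presentation, in a way which is compatible with products and with
boundary strata (Section \ref{sec:sectors}).
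\item We count the sectors coherently using the rational virtual chains of
\cite{A}, and add these counts with weights given by a character of $\cB$
(Section \ref{sec:construction}).
\end{enumerate}

\begin{rem}
The use of fixed loci as bordism invariants of orbifolds goes back to Druschel
\cite{Druschel}, who proved that the rational bordism ring of oriented effective
orbifolds is free. Joyce \cite[\S\S 5.6--5.7]{Joyce} oriented the fixed loci of
groups of odd order in smooth Kuranishi spaces, and deduced that the
corresponding points $\pt/\Gamma$ are linearly independent in Kuranishi bordism.
Our sectors are topological versions of his orbifold strata. Their counts are
not individually multiplicative, because a subgroup of a product need not be a
product. Moreover, a theory must vanish on the product of presentations of
dimensions $n$ and $-n$ for $n \neq 0$, while the count of a sector need not.
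The algebra $\cB$ is designed to deal with these two problems.
\end{rem}

\section{Kuranishi presentations and virtual counts} \label{sec:kur}

\subsection{Charts and presentations}

We recall the notions that we need from \cite[Section 2]{A}. Strata are indexed
by a \emph{model} $\cQ$. This is a category with an initial object $0$ and a
codimension function, in which the non-trivial factorisations of an arrow of
codimension $k$ form a partially ordered set with realisation $S^{k-2}$.

A \emph{chart} $(G,\cQ,X,V,s)$ consists of a compact Lie group $G$, a
topological manifold $X$ with generalised corners $\partial^P X$ indexed by
$\cQ$, a locally linear action of $G$ on $X$ with finite stabilisers, an
equivariant vector bundle $V$, and an equivariant section $s$. Near each
stratum, $X$ is the product of this stratum with a standard corner on which $G$
acts trivially. The \emph{footprint} of the chart is $s^{-1}(0)/G$, its
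dimension is $\dim X - \dim V - \dim G$, and an orientation is an invariant
trivialisation of $\ro_X \otimes \ro_V^{-1} \otimes \ro_{\fg}^{-1}$.

A morphism of charts consists of a homomorphism $G_1 \to G_2$ whose kernel acts
freely, a map of models, an equivariant map from $X_1$ to a stratum of $X_2$,
and an embedding of vector bundles over it. It is required to have the following
local form: the stratum is $U \times_{G_1} G_2$, for a neighbourhood $U$ of the
zero section in the bundle $V_2/V_1$ over $X_1$, and $s_2$ is the sum of $s_1$
and the tautological section.

A \emph{presentation} $\bX$ is a diagram of charts $\bX_\alpha$ whose models map
to a fixed model $\cQ$. A chart \emph{lies over} $P$ if its top stratum maps to
$P$. The charts lying over the objects under $P$ form the presentation
$\partial^P \bX$, and the colimit of their footprints is the stratum
$\partial^P \cM$ of the space $\cM = \partial^0 \cM$ presented by $\bX$. These
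spaces are required to be compact and Hausdorff, and almost all of them to be
empty. The category of charts covering any one of their points is required to
have contractible nerve. We call $\bX$ empty if $\cM$ is empty. A map of
presentations is a map of diagrams which induces a homeomorphism onto a stratum.

\begin{conv} \label{conv}
As explained in \cite[Section 1.1]{A}, a presentation is meant to consist of
compatible atlases for all of its strata. We take this to mean the following.
The footprints of the charts lying over $P$ form an open cover of
$\partial^P \cM$, and those charts over $P$ which cover a given point form a
category with contractible nerve. For each arrow $P \to P'$, every point of
$\partial^{P'} \cM$ lies in a chart over $P'$ which maps, along this arrow, to a
chart over $P$. Maps of presentations respect the stratum over which a chart
lies.

Some such convention is needed for any theory to exist: a point would be
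null-cobordant if the top stratum were allowed to have no charts. The convention
plays no role in our non-existence results, which only use global charts.
\end{conv}

We write $\Kur$ for the symmetric monoidal category of oriented presentations of
pure dimension, in which a map may preserve or reverse the orientation. The
\emph{stratum functor} $C^*_{st}$ assigns to $\bX$ the complex with one
generator $[\partial^P \bX]$, in degree $-\dim \partial^P \bX$, for each
non-empty stratum. The differential of a stratum is the sum of its oriented
faces of codimension $1$.

\begin{rem}
We use integral gradings and orientations. A theory for the cyclically graded or
$\Bbbk$-oriented presentations of \cite{A} restricts to one for these, so our
obstructions apply to those variants as well.
\end{rem}

\subsection{Factorised strata}

An object $\tX$ of the category $\tKur$ \cite[Section 2.6]{A} consists of a
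model $\cQ$ and the following data. For each object $P$, there is a finite list
of presentations $(\bX_i(P))_{i \in I_P}$, whose product is stratified by the
category under $P$. For each arrow $P \to P'$, there is a surjection
$\pi \co I_{P'} \to I_P$, together with maps of presentations
\begin{equation} \label{eq:structure-maps}
\prod_{\pi(j) = i} \bX_j(P') \to \bX_i(P)
\end{equation}
which are compatible with composition and with the maps to $\cQ$. Finally, the
underlying presentation $\bX = \prod_{i \in I_0} \bX_i(0)$ is oriented.

Restricting to the category under $P$ gives an object $\partial^P \tX$. A
morphism $\tY \to \tX$ is an identification of $\tY$ with some $\partial^P \tX$
which may rename the strata and reorder the factors, but is the identity on each
factor. Products are given by concatenating lists. We call an object
\emph{indecomposable} if it is not the unit, and is not isomorphic to a product
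of two objects other than the unit. The category is designed to have the
following property.

\begin{lem} \label{lem:factorisation}
Every non-empty object of $\tKur$ is isomorphic to a product of indecomposable
objects. Every isomorphism between two such products is a reordering followed by
a product of isomorphisms.
\end{lem}
\begin{proof}
A product decomposition of $\tX$ determines a partition of $I_0$. The factor
corresponding to a part $J$ can be recovered from $\tX$: one keeps the strata
whose coordinates outside $J$ are initial, and, at these strata, the
presentations whose index maps to $J$. Its orientation is determined up to sign.
Restricting a second decomposition to these factors shows that the partitions
which occur are closed under common refinement. There is thus a finest one. An
isomorphism preserves it, and is the product of its restrictions to the factors.
\end{proof}

A symmetric theory of virtual counts is a monoidal natural transformation
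$C^*_{st} \Rightarrow \Bbbk$ of functors on $\tKur$ \cite[Definition 1.5]{A}. By
naturality, it is determined by the images $\# \tX$ of the classes $[\bX]$. It
therefore amounts to a function $\#$, which vanishes on empty objects and on
objects of non-zero dimension, and satisfies:
\begin{enumerate}
\item[(V1)] Isomorphic objects have the same count, up to the sign by which the
isomorphism changes the orientation.
\item[(V2)] $\sum_{\operatorname{codim} P = 1} \# \partial^P \tX = 0$.
\item[(V3)] $\#(\tX \times \tY) = \# \tX \cdot \# \tY$, and the unit object has
count $1$.
\end{enumerate}
An additive theory is a function satisfying (V1) and (V2).

\subsection{Counts of regular charts}

By a \emph{global chart} $(G,X,V,s)$ we shall mean an oriented chart with
compact zero locus, for which $G$ is finite, $V$ is the trivial bundle given by
a representation, and the model is a finite partially ordered set. The diagram
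of its strata is a presentation. We lift it to $\tKur$ by taking, at each
stratum, the single factor given by that stratum. We write $\pt/\Gamma$ for the
global chart $(\Gamma,\pt,0,0)$.

\begin{lem} \label{lem:regular}
Let $\bY = (G,Y,V,s)$ be a global chart of dimension $0$ whose zeros lie in the
interior of $Y$. Assume that, for some invariant smooth structure near its
zeros, $s$ is smooth and transverse. Then every additive theory satisfies
\begin{equation}
\# \bY = \sum_{[y] \in s^{-1}(0)/G} \sgn(y) \, w(G_y).
\end{equation}
The function $w$ is invariant under isomorphisms of groups, and if (V3) holds
then $w(\Gamma \times \Gamma') = w(\Gamma) w(\Gamma')$.
\end{lem}
\begin{proof}
Choose disjoint invariant open neighbourhoods $U_i$ of the orbits $G y_i$ of
zeros, in the interior of $Y$. Pull back $V$ and $s$ to
\begin{equation}
Y \times (0,1] \ \cup \ \bigcup_i U_i \times \{0\},
\end{equation}
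and regard each $U_i \times \{0\}$ as a separate stratum. This is a global chart
of dimension $1$. A local inverse of $s$ shows that the inclusion of $y_i$ is a
morphism of charts from $\pt/G_{y_i}$ to $(G,U_i,V,s)$, which changes the
orientation by $\sgn(y_i)$. We thus obtain a new object of $\tKur$ on replacing
the factor at $U_i \times \{0\}$ by $\pt/G_{y_i}$. Its non-empty faces of
codimension $1$ are these points and $\bY$, so (V2) gives the formula.

In this argument, we may replace $G_{y_i}$ by any isomorphic group. If it is a
product $\Gamma \times \Gamma'$, we may instead use the two factors $\pt/\Gamma$
and $\pt/\Gamma'$. This proves the remaining assertions.
\end{proof}

\begin{rem}
It is left open in \cite[Section 1.2]{A} whether a theory can be defined on
$\Kur$ itself. This is ruled out by a clutching argument, of the kind which
leads Joyce to introduce gauge-fixing data in \cite{Joyce}. For $d \in \{0,1\}$,
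consider the $\bC$-valued section $(z,\theta) \mapsto \theta z^d$ on
$D^2 \times [0,1]$, with trivial group. The face $\theta = 0$ does not depend on
$d$. The two faces $S^1 \times [0,1]$ are isomorphic in $\Kur$, by
multiplication by $z$ in the fibre. The face $\theta = 1$ has count
$d \cdot \#\pt$. Thus any natural transformation $C^*_{st} \Rightarrow \Bbbk$ on
$\Kur$ vanishes on a point.
\end{rem}

\section{Relations among virtual counts} \label{sec:relations}

Throughout this section, we fix an additive theory. By (V2), the count of a
global chart without boundary is unchanged by an equivariant homotopy of the
section whose total zero locus is compact.

\subsection{Groups of even order}

Let $\bZ/2$ act on $X = V = \bR$ by the sign. The sections $-x$ and $x - x^3$
are joined by a linear homotopy with compact zero locus, so Lemma
\ref{lem:regular} gives $-w(\bZ/2) = w(\bZ/2) - \#\pt$. Hence
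\begin{equation}
\# \pt = 2 \, w(\bZ/2),
\end{equation}
which is the case $p=2$ of Theorem \ref{thm:obstruction}. Every group of even
order gives rise to a similar relation:

\begin{prop} \label{prop:even}
If $2$ is invertible in $\Bbbk$, the function $\lambda$ of Equation
\eqref{eq:lambda} vanishes on all groups of even order.
\end{prop}
\begin{proof}
We argue by induction on the order. Let $\Gamma$ have even order, and let $W$ be
its reduced regular representation, so that $W^\Gamma = 0$ and $\dim W$ is odd.
Let $s \co W \to W$ be a smooth equivariant map with non-degenerate zeros, which
agrees with $x \mapsto -x$ outside a compact set. Lemma \ref{lem:regular} gives
\begin{equation} \label{eq:even}
|\Gamma| \cdot \#(\Gamma,W,W,s)
= \sum_{s(x)=0} \sgn(x) \, |\Gamma_x| \, w(\Gamma_x)
= \sum_{H \subset \Gamma} \lambda(H)
\sum_{\substack{x \in W^H \\ s(x) = 0}} \sgn(x),
\end{equation}
where $\sgn(x)$ is the sign of $\det ds_x$. The left hand side is independent of
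$s$.

If $H$ has odd order, its non-trivial irreducible real representations are of
complex type, so the determinant of $ds_x$ on the complement of $W^H$ is
positive. The inner sum is then the degree of $s$ on $W^H$, which is independent
of $s$. The proper subgroups of even order do not contribute, by induction. The
remaining term $\lambda(\Gamma) \sgn(0)$ is therefore independent of $s$.

For $s(x) = -x$ we have $\sgn(0) = -1$. On the other hand, the density of
invariant Morse functions \cite{W} provides one which agrees with $|x|^2/2$ near
the origin and with $-|x|^2/2$ outside a compact set. Its gradient has
$\sgn(0) = 1$. We conclude that $2 \lambda(\Gamma) = 0$.
\end{proof}

\subsection{A family of representations with non-trivial residue}

We now fix an odd prime $p$, set $G = \bZ/p$, and take cohomology with
coefficients in $\bF_p$. The cohomology of $BG$ is the tensor product of an
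exterior algebra on a class $v$ of degree $1$ with a polynomial algebra on the
Euler class $t$ of a faithful character $L$.

Recall that the Milnor operations $Q_0 = \beta$ and
$Q_{i+1} = P^{p^i} Q_i - Q_i P^{p^i}$ generate an exterior subalgebra of the
Steenrod algebra. We shall use the following result.

\begin{thm}[Tsuchiya, Theorem 4-1 of \cite{T}] \label{thm:tsuchiya}
The annihilator of the Thom class in $H^*(MSPL;\bF_p)$ is the left ideal of the
Steenrod algebra generated by $Q_0$ and $Q_1$.
\end{thm}

\begin{lem} \label{lem:bundle}
There is an oriented topological $\bR^n$-bundle $\xi$ with a zero section, over
a finite connected simplicial complex $B$, whose Thom class satisfies
$\beta P^i U_\xi \neq 0$ for some $i$.
\end{lem}
\begin{proof}
Right multiplication by $Q_0 Q_1$ annihilates the ideal of Theorem
\ref{thm:tsuchiya}, but not $Q_2$. Hence $Q_2$ acts non-trivially on the Thom
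class of $MSPL$. Using the relation $P^1 P^p = P^{p+1}$, we have
\begin{equation}
Q_2 = P^p P^1 \beta - P^p \beta P^1 - P^1 \beta P^p + \beta P^{p+1},
\end{equation}
so that some $\beta P^i$ acts non-trivially as well. Since the coefficients are
a field, this is detected over a finite connected subcomplex of $BSPL$, and thus
by an oriented microbundle. By Kister's theorem \cite{Kister}, its underlying
topological microbundle contains an $\bR^n$-bundle, unique up to isomorphism.
\end{proof}

Adding a trivial line if necessary, we assume that $n$ is even, and set
$2r = n(p-1)$. Microbundles over $B$ have inverses \cite{Milnor}, so there is an
oriented bundle $\eta$ with $\xi \oplus \eta \cong B \times \bR^N$. Consider
\begin{equation}
E = \xi^{\oplus p} \oplus \eta,
\end{equation}
on which $G$ acts by cyclically permuting the copies of $\xi$. Over each simplex
$\Delta$ of $B$, this is equivariantly homeomorphic to $\Delta \times W$, for a
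representation $W$ of dimension $N + 2r$. The fixed locus is
$E^G = B \times \bR^N$, and we write $E'$ for its complement.

Let $H^*_{G,c}$ denote the reduced Borel cohomology of the one-point
compactification. Then $H^*_{G,c}(E^G)$ is freely generated, over
$H^*(B) \otimes H^*(BG)$, by the pullback $\kappa$ of the generator of
$H^N_c(\bR^N)$. Since $G$ acts freely on $E'$, we have an exact sequence
\begin{equation} \label{eq:exact}
H^*_{G,c}(E) \to H^*_{G,c}(E^G) \xrightarrow{\ \delta\ } H^{*+1}_c(E'/G).
\end{equation}
The projection $\pi \co E'/G \to B$ is a bundle of oriented manifolds of
dimension $N + 2r$. Integrating along its fibres, we define
\begin{equation}
\Res \co H^*(B) \otimes H^*(BG) \to H^*(B), \qquad
\Res(x) = \pi_! \, \delta (x \kappa).
\end{equation}
This map has degree $1-2r$, and is $H^*(B)$-linear up to sign.

\begin{lem} \label{lem:residue}
There is an integer $k \geq 0$ such that $\Res(t^k) \neq 0$.
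\end{lem}
\begin{proof}
For degree reasons, $\Res(t^j v) = 0$ if $j < r-1$. The class
$\Res(t^{r-1} v) \in H^0(B) = \bF_p$ can be computed on a fibre of $\pi$, which
is the product of $\bR^N \times (0,\infty)$ with a lens space of dimension
$2r-1$. It is non-zero, because $t^{r-1} v$ generates the top cohomology of this
lens space.

The external Steenrod power of $U_\xi$ is an equivariant class on the $p$-fold
smash power of the Thom space of $\xi$. Restricting it to the Thom space of
$\xi^{\oplus p}$, and multiplying by $U_\eta$, gives a class in
$H^{N+2r}_{G,c}(E)$. Write its restriction to $E^G$ as $e \kappa$, where
\begin{equation}
e = a + b v, \qquad a, b \in H^*(B)[t].
\end{equation}
By the construction of the reduced powers \cite[Chapter VII]{SE}, the
coefficient of $t^{r - i(p-1) - 1} v$ in the restriction of the external power
to the diagonal is a non-zero multiple of $\beta P^i U_\xi$. The exponent is
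non-negative for the value of $i$ in Lemma \ref{lem:bundle}, because
$\beta P^i$ vanishes on classes of degree at most $2i$. Hence $b \neq 0$. Let
$b_\ell t^\ell$ be its leading term, and note that $\ell \leq r-1$ since $e$ has
degree $2r$.

The exactness of \eqref{eq:exact} shows that $\Res(t^{r-1-\ell} e) = 0$. If
$\Res$ vanished on all powers of $t$, this class would equal
$\pm b_\ell \Res(t^{r-1} v)$, which is non-zero.
\end{proof}

\subsection{The obstruction at odd primes}

We shall interpret the class $\Res(t^k)$ as a count of free orbits of zeros, for
a section which is homotopic to one with no zeros at all.

\begin{proof}[Proof of Theorem \ref{thm:obstruction} for $p$ odd]
Take $k$ as in Lemma \ref{lem:residue}, and let $m = 2k+1-2r$ be the degree of
$\Res(t^k)$. This class remains non-zero when we replace $B$ by its
$m$-skeleton, which we now do. Set
\begin{equation}
V = \bR^N \oplus \bR \oplus L^{\oplus k}, \qquad
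\textrm{so that } \dim V = m + \dim W.
\end{equation}

{\bf Step 1:} We construct a proper invariant map
$(g,\psi) \co E \to \bR^N \times [0,\infty)$, such that $\psi^{-1}(0) = E^G$ and
$g$ extends the projection $E^G \to \bR^N$. The one-point compactification of
the target is a ball with boundary $S^N$, which we identify with the unit ball.
By Tietze's theorem, the projection $(E^G)^+ \to S^N$ extends to a map from the
compact metrisable space $(E/G)^+$ to this ball. After dividing by
$1 + \operatorname{dist}(\,\cdot\,, (E^G)^+)$, the extension takes $E'/G$ to the
interior, and gives the desired map.

By naturality, $\delta(\kappa)$ is the pullback under $(g,\psi)$ of the
generator of $H_c^{N+1}(\bR^N \times (0,\infty))$. The equivariant map
\begin{equation}
s' = (g, \psi - 1, 0) \co E \to V
\end{equation}
has compact zero locus contained in $E'$. As a section of $E' \times_G V$, it
has a localised Euler class in $H^*_c(E'/G)$, which is therefore
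$\pm t^k \delta(\kappa) = \pm \delta(t^k \kappa)$.

{\bf Step 2:} We modify $s'$ on a compact subset of $E'$, by induction over the
simplices of $B$. Over the interior of a simplex $\Delta$, a trivialisation of
$E$ makes $E'/G$ a smooth manifold of dimension $\dim V - m + \dim \Delta$. If
the section has no zeros over $\partial \Delta$, its zero locus in this manifold
is compact, so a compactly supported change makes it smooth and transverse near
its zeros. We extend this change to $E'/G$ with compact support. If
$\dim \Delta < m$, no zeros remain over $\Delta$, and the induction continues.

The result is an equivariant map $s_1 \co E \to V$ whose zeros form finitely
many free orbits, which are transverse and lie over the interiors of the
$m$-simplices. Let $\zeta(\Delta) \in \bZ$ be the signed number of orbits over
an oriented $m$-simplex $\Delta$. The localised Euler class has not changed, so
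the reduction of the cochain $\zeta$ modulo $p$ represents $\pm \Res(t^k)$.
There is thus an integral simplicial $m$-chain $z$ with
\begin{equation} \label{eq:cycle}
\partial z \equiv 0 \quad \textrm{and} \quad \zeta(z) \not\equiv 0 \pmod p.
\end{equation}

{\bf Step 3:} The map $s_0 = (g,\psi+1,0)$ has no zeros. Let
$s \co E \times [0,1] \to V$ be the linear homotopy from $s_0$ to $s_1$. Away
from the compact set on which $s'$ was modified, its zeros satisfy $g=0$ and
$\psi \leq 1$, so its zero locus is compact.

For each oriented cell $c$ of $B \times [0,1]$, restriction gives a global chart
\begin{equation}
\bX_c = \big(G, (E \times [0,1])|_c, V, s\big)
\end{equation}
of dimension $\dim c - m$, stratified by the faces of $c$. The action is locally
linear because the manifold is equivariantly homeomorphic to $c \times W$. As
objects of $\tKur$, the strata of $\bX_c$ are the charts associated to the faces
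of $c$. Hence (V2) says that $c \mapsto \# \bX_c$ is a cellular $m$-cocycle on
$B \times [0,1]$, with values in $\Bbbk$.

This cocycle vanishes on $B \times \{0\}$, where the charts are empty. By Lemma
\ref{lem:regular}, it equals $\zeta \cdot \#\pt$ on $B \times \{1\}$. It follows
that $\zeta \cdot \# \pt$ is the coboundary of a $\Bbbk$-valued cochain $\gamma$
on $B$, and so
\begin{equation}
\zeta(z) \cdot \# \pt = \gamma(\partial z) \in p \Bbbk.
\end{equation}
Since $\zeta(z)$ is prime to $p$ by \eqref{eq:cycle}, we conclude that
$\#\pt \in p\Bbbk$.
\end{proof}

When $\#\pt = 1$, Theorem \ref{thm:obstruction} says that every prime is
invertible in $\Bbbk$. Together with Lemma \ref{lem:regular} and Proposition
\ref{prop:even}, this proves that the conditions of Theorem \ref{thm:main} are
necessary.

\section{The algebra of isotropy types} \label{sec:types}

\subsection{Isotropy types}

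Let $H$ be a group of odd order, and $W$ a real representation with $W^H=0$.
Then $W$ has even dimension, and its group of equivariant linear automorphisms
is a product of complex general linear groups, hence is connected. The
orientation line $\ro_W$ thus depends only on the isomorphism class of $W$, and
takes direct sums to tensor products without any sign. We may therefore define
$\ro_\nu = \bigotimes \ro_\rho^{\otimes n_\rho}$ for an integral combination
$\nu = \sum n_\rho \rho$ of non-trivial irreducible real representations. We
call $\rho$ a \emph{constituent} of $\nu$ if $n_\rho \neq 0$.

\begin{defin}
A \emph{type} $\tau = (H,\nu)$ consists of a finite group $H$ of odd order, and
an element $\nu \in RO(H)$ in which the trivial representation does not appear.
Its \emph{degree} is $\dim \nu$, and an \emph{orientation} of $\tau$ is a
generator of $\ro_\nu$. We write $\Aut \tau$ for the group of automorphisms of
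$H$ which preserve $\nu$, and call $\tau$ \emph{orientable} if this group acts
trivially on $\ro_\nu$.
\end{defin}

The direct product of types is $(H_1 \times H_2, \nu_1 + \nu_2)$, where we omit
pullbacks from the notation. A decomposition of $(H,\nu)$ is thus a direct
product decomposition of $H$ such that each constituent is trivial on all but
one of the factors. A type is \emph{indecomposable} if $H \neq 1$ and it has no
non-trivial decomposition. The proof of the next result adapts the usual proof
of the Krull--Remak--Schmidt theorem by Fitting's lemma.

\begin{lem} \label{lem:krull}
Let $H = \prod H_i = \prod K_j$ be two decompositions of a type $(H,\nu)$ into
indecomposable types. There is an automorphism $a$ of $H$ which takes the
subgroups $H_i$ to the subgroups $K_j$, in some order, and satisfies
$\rho \circ a = \rho$ for every constituent $\rho$.
\end{lem}
\begin{proof}
Call an endomorphism $e$ \emph{admissible} if it commutes with inner
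automorphisms and, for each constituent $\rho$, the homomorphism $\rho e$ is
either $\rho$ or trivial. Composites of admissible endomorphisms are admissible.
The admissible idempotents are exactly the projections to the factors of
decompositions of the type. Every endomorphism of a finite group has an
idempotent power, so an admissible endomorphism of an indecomposable type is
either bijective or nilpotent.

Let $e$ be the projection to $H_1$, let $f_J$ be the projection to
$\prod_{j \in J} K_j$, and let $u_J$ be the restriction of $e f_J$ to $H_1$.
Suppose that $J = J' \amalg J''$, that $u_J$ is bijective, and that $u_{J'}$ is
not. If $x \neq 1$ lies in the kernel of $u_{J'}$, then $u_{J''}(x) = u_J(x)$,
so that $u_J^{-1} u_{J''}$ fixes $x$. This endomorphism is admissible, since
$u_J^{-1}$ is a power of $u_J$. It is therefore bijective, and so is $u_{J''}$.
Starting with the set of all indices, for which $u_J$ is the identity, we find
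an index $j$ such that $e f_j$ is bijective on $H_1$.

It follows that $f_j e$ is not nilpotent on $K_j$, hence is bijective. The maps
$f_j \co H_1 \to K_j$ and $e \co K_j \to H_1$ are thus isomorphisms. If
$\rho e = \rho$, then $\rho f_j = \rho e f_j$ is non-trivial, and so equals
$\rho$. The converse holds by symmetry. Let $f'$ be the projection complementary
to $f_j$. Since $K_j \cap \ker e = 1$, the formula
\begin{equation}
xy \mapsto f_j(x) f'(y), \qquad x \in H_1, \ y \in \ker e,
\end{equation}
defines an automorphism of $H$ which takes $H_1$ to $K_j$ and $\ker e$ to
$\ker f_j$. Its composite with each constituent $\rho$ is $\rho$. We conclude by
induction, applied to the two resulting decompositions of $\ker f_j$.
\end{proof}

\subsection{The product of types}

Let $\cB$ be the graded $\bQ$-vector space generated by the isomorphism classes
of oriented types, modulo the relation that reversing the orientation changes
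the sign. The orientable types, with one orientation chosen for each, form a
basis. Call a subgroup of a product \emph{subdirect} if it surjects onto each
factor, and define
\begin{equation} \label{eq:product}
[H_1,\nu_1] \cdots [H_k,\nu_k]
= \sum_{\substack{K \subset H_1 \times \cdots \times H_k \\ \textrm{subdirect}}}
[K, \nu_1 + \cdots + \nu_k].
\end{equation}
Each term is oriented by the tensor product of the given orientations. A
subdirect subgroup of $H_1 \times H_2 \times H_3$ is the same as a subdirect
subgroup $K'$ of $H_1 \times H_2$, together with a subdirect subgroup of
$K' \times H_3$. The formula for $k=2$ therefore makes $\cB$ an associative and
commutative graded algebra, in which \eqref{eq:product} holds for all $k$. The
unit is the trivial type.

\begin{prop} \label{prop:polynomial}
The algebra $\cB$ is a polynomial algebra on the classes of the orientable
indecomposable types. Each class $[H,0]$ is a polynomial in the generators of
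the form $[H',0]$ with $|H'| \leq |H|$.
\end{prop}
\begin{proof}
We first check that a direct product of indecomposable types $(H_i,\nu_i)$ is
orientable if and only if all its factors are. One direction is clear. For the
other, let $b$ be an automorphism of the product. Lemma \ref{lem:krull}, applied
to the subgroups $H_i$ and $b(H_i)$, gives an automorphism $a$ which acts
trivially on $\ro_\nu$, and such that $a^{-1} b$ permutes the factors. If the
factors are orientable, we may orient them so that all isomorphisms between them
preserve orientations. Since their degrees are even, $a^{-1} b$ then acts
trivially on $\ro_\nu$.

By Lemma \ref{lem:krull} again, the direct product is thus a bijection from the
monomials in the proposed generators to the basis of $\cB$, up to sign. By
\eqref{eq:product}, each monomial is the sum of the corresponding basis element
and of types whose group has smaller order. Hence the monomials form a basis.
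The same induction on the order, among types with $\nu=0$, proves the last
assertion.
\end{proof}

\section{Sectors of Kuranishi presentations} \label{sec:sectors}

\subsection{Sectors of charts}

As our charts are not smooth, we have to check that the representation at a
fixed point, and the induced orientation of the fixed locus, are well defined.

\begin{lem} \label{lem:topological}
Let $T$ and $T'$ be real representations of a group $H$ of odd order, and let
$h$ be the germ of an equivariant homeomorphism $(T,0) \to (T',0)$. Then $T$ and
$T'$ are isomorphic. If we identify them by any equivariant linear isomorphism,
then $h$ and its restriction to $T^H$ have the same local degree.
\end{lem}
\begin{proof}
The uniqueness of open cone neighbourhoods \cite{Kwun} is proved by radial
stretching, and so holds equivariantly. Thus $T$ and $T'$ are equivariantly
homeomorphic. For groups of odd order, this implies that they are linearly
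isomorphic, by the theorem of Hsiang--Pardon \cite{HP} and Madsen--Rothenberg
\cite{MR}.

The group $H$ is solvable \cite{FT}, so it has a subnormal series
$1 = H_0 \subset \cdots \subset H_l = H$ whose quotients have odd prime orders
$p_i = |H_{i+1}/H_i|$. The degree of a $\bZ/p$-equivariant self-map of a
representation sphere is congruent modulo $p$ to its degree on the fixed sphere.
The local degrees of $h$ on $T^{H_i}$ and on $T^{H_{i+1}}$ are therefore
congruent modulo $p_i$. Both are $\pm 1$, so they agree.
\end{proof}

Fix a type $\tau = (H,\nu)$ and a chart $\bX = (G,\cQ,X,V,s)$. Let
$IX \subset \operatorname{Hom}(H,G) \times X$ be the space of pairs $(\phi,x)$
such that $\phi(H)$ fixes $x$. It carries an action of $G$, by conjugation on
the first factor. For a linear neighbourhood of an orbit with stabiliser
$\Gamma$, we have
\begin{equation} \label{eq:local}
I(G \times_\Gamma T) = G \times_\Gamma \coprod_{\phi \co H \to \Gamma} T^{\phi(H)}.
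\end{equation}
Since $G$ acts trivially in the directions of the corners, $IX$ is again a
locally linear $G$-manifold stratified by $\cQ$. The spaces $V_x^{\phi(H)}$ form
an equivariant vector bundle over it, of which $s$ defines a section.

At a point $(\phi,x)$, let $T_x$ be a linear model for the action of $H$ near
$x$, in the open stratum containing $x$. Let $\nu(\phi,x)$ be the result of
deleting the trivial summands from $T_x - \fg - V_x \in RO(H)$. This is well
defined by Lemma \ref{lem:topological}. By \eqref{eq:local}, both $\ker \phi$
and $\nu(\phi,x)$ are locally constant.

\begin{defin}
The \emph{sector} $\bX^\tau$ is the chart obtained by restricting to the open
and closed subset of $IX$ on which $\phi$ is injective and $\nu(\phi,x) = \nu$.
\end{defin}

The sector has dimension $\dim \bX - \deg \tau$. A linear model identifies the
orientation line of $\bX$ with the tensor product of that of $\bX^\tau$ and
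$\ro_\nu$, and Lemma \ref{lem:topological} shows that this identification does
not depend on the model. Orientations of $\bX$ and $\tau$ thus determine an
orientation of $\bX^\tau$. Since $\deg \tau$ is even, this is compatible with
passing to boundary strata and to products.

\begin{lem} \label{lem:sector}
For each oriented type $\tau$, taking the sector of every chart defines a
functor $\bX \mapsto \bX^\tau$ from $\Kur$ to itself. For a given presentation,
there are only finitely many isomorphism classes of types whose sector is
non-empty.
\end{lem}
\begin{proof}
The local form of a morphism of charts shows that it induces isomorphisms of
stabilisers, and that it adds the same representation to $T_x - \fg$ and to
$V_x$. It therefore preserves $\ker\phi$, $\nu(\phi,x)$, and the identification
of orientation lines. We have
$I(U \times_{G_1} G_2) = IU \times_{G_1} G_2$, and $IU$ is a neighbourhood of
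the zero section in the fixed part of $V_2/V_1$. The induced map of sectors is
thus a morphism of charts.

Now let $\bX$ be a presentation. By \eqref{eq:local}, the footprint of
$\bX^\tau_\alpha$ is Hausdorff, and maps properly and with finite fibres to that
of $\bX_\alpha$. Morphisms of charts induce bijections of these fibres. The
fibres over a point of $\partial^P \cM$ thus form a local system on the category
of charts covering it, which is constant because the nerve is contractible. Let
$\partial^P \cM^\tau$ be the colimit of the footprints of the sectors. We
conclude that the footprint of $\bX_\alpha^\tau$ maps bijectively to the inverse
image in $\partial^P \cM^\tau$ of the footprint of $\bX_\alpha$. Moreover, a
point of $\partial^P \cM^\tau$ is covered by the same category of charts as its
image in $\partial^P \cM$.

Suppose that $\alpha$ lies over $P$, and that $\alpha'$ is any chart of
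$\partial^P \bX$ covering the same point. By Convention \ref{conv}, there is a
zig-zag from $\alpha'$ to $\alpha$, among charts covering this point, in which
each backward arrow joins two charts over the same stratum. Such arrows induce
open embeddings of the footprints of sectors. Near each point of their overlap,
the footprint of $\bX^\tau_{\alpha'}$ therefore maps continuously to that of
$\bX_\alpha^\tau$, which shows that the latter is an open subspace of the
colimit. The map $\partial^P \cM^\tau \to \partial^P \cM$ is thus proper and
separated, so its source is compact and Hausdorff. This proves that $\bX^\tau$
is a presentation.

On sectors, a map of presentations induces a continuous bijection onto a
stratum, which is a homeomorphism by compactness. The last assertion holds
because $\cM$ is compact, and only finitely many types occur in
\eqref{eq:local}.
\end{proof}

\subsection{Sectors of products}

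A \emph{splitting} $\sigma$ of $\tau = (H,\nu)$ over a finite set $J$ is a
family of types $\tau^\sigma_j = (H/N_j, \nu_j)$ indexed by $J$, where the $N_j$
are normal subgroups with $\bigcap N_j = 1$, and $\sum \nu_j = \nu$. A
homomorphism to a product is injective exactly when the kernels of its
components have trivial intersection. Chart by chart, we thus have a
decomposition into open and closed subsets
\begin{equation} \label{eq:sector-product}
\Big( \prod_{j \in J} \bX_j \Big)^{\tau}
= \coprod_{\sigma} \prod_{j \in J} \bX_j^{\tau^\sigma_j}.
\end{equation}
We always orient the types $\tau_j^\sigma$ so that the tensor product of their
orientations is that of $\tau$.

\begin{defin}
A \emph{decorated presentation} $D = (\tX,\vec{\tau})$ is an object $\tX$ of
$\tKur$, together with an oriented type $\tau_i = (H_i,\nu_i)$ for each
$i \in I_0$. Its sector is
\begin{equation}
\bX(D) = \prod_{i \in I_0} \bX_i(0)^{\tau_i}.
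\end{equation}
A morphism $(\tY,\vec{\tau}\,') \to (\tX,\vec{\tau})$ consists of a morphism
$\tY \to \tX$, inducing a surjection $\pi$ on the sets indexing the types, and
of surjections $H_{\pi(j)} \to H'_j$. For each $i$, these are required to
identify the types $\tau'_j$ with $\pi(j) = i$ with a splitting of $\tau_i$. No
condition is imposed on orientations.
\end{defin}

We write $\cM(D)$ for the space presented by $\bX(D)$, and $\cD$ for the
symmetric monoidal category of decorated presentations for which this space is
non-empty. Lemma \ref{lem:factorisation} holds in $\cD$, since a decomposition
of $\tX$ induces one of $D$.

Let $P$ be a stratum of $\tX$. A family $\sigma$, consisting of a splitting of
each $\tau_i$ over the corresponding fibre of $I_P \to I_0$, decorates
$\partial^P \tX$. We write $\partial^{P,\sigma} D$ for the result, and
$\Sigma(P)$ for the set of those $\sigma$ for which its sector is non-empty.
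Equation \eqref{eq:sector-product}, together with Lemma \ref{lem:sector} applied
to the maps \eqref{eq:structure-maps}, gives maps of diagrams of charts
$\bX(\partial^{P,\sigma} D) \to \bX(D)$. They induce a homeomorphism
\begin{equation} \label{eq:labels}
\coprod_{\sigma \in \Sigma(P)} \cM(\partial^{P,\sigma} D)
\cong \partial^P \cM(D).
\end{equation}

An arrow $P \to P'$ induces a map $\Sigma(P') \to \Sigma(P)$, by intersecting
normal subgroups and adding representations. Let $\cQ_D$ be the category of
pairs $R = (P,\sigma)$ with $\sigma \in \Sigma(P)$, in which an arrow to
$(P',\sigma')$ is an arrow $P \to P'$ for which $\sigma'$ maps to $\sigma$. This
is a model, because an arrow has the same factorisations as its image in $\cQ$.
It is finite by compactness. Every morphism to $D$ in $\cD$ is the composite of
an isomorphism with $\partial^R D \to D$, for a unique $R$.

\subsection{Refining the stratification}

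We would like to regard the pieces in \eqref{eq:labels} as separate strata. The
difficulty is that they are only separated on the zero loci, and not in the
ambient manifolds. We resolve this by passing to open subsets of the charts.

\begin{lem} \label{lem:refine}
There is a lax symmetric monoidal functor $S \co \cD \to \Kur$ with the
following properties:
\begin{enumerate}
\item $SD$ is stratified by $\cQ_D$, and $S(\partial^R D)$ maps onto its stratum
$R$, which presents $\cM(\partial^R D)$. The map
$SD \times SD' \to S(D \times D')$ is onto the top stratum.
\item The image of $\Aut D$ in $\Aut SD$ is finite.
\item If $\tX$ has a single stratum, there is a map of presentations
$SD \to \bX(D)$ which preserves orientations.
\end{enumerate}
\end{lem}
\begin{proof}
Let $R$ be an object of $\cQ_D$, let $\alpha$ be a chart of
$\bX(\partial^R D)$, and let $U$ be an invariant open subset of its manifold
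which contains a zero. Each closed stratum of $U$ lies over an object $P$ of
$\cQ$, and \eqref{eq:labels} defines a locally constant map from its zeros to
$\Sigma(P)$. A \emph{labelling} $\ell$ of $U$ is an extension of these maps to
invariant, locally constant maps on the strata of $U$, which are compatible with
the maps between strata, and constant on the top stratum. It cuts the strata
into open and closed pieces, and so makes $U$ a chart whose model maps to
$\cQ_D$.

We define the charts of $SD$ to be the quadruples $(R,\alpha,U,\ell)$. An arrow
to $(R',\alpha',U',\ell')$ consists of an arrow $R' \to R$, and an arrow from
the image of $\alpha$ in $\bX(\partial^{R'} D)$ to $\alpha'$, such that the
resulting map of charts takes $U$ to $U'$ and preserves labels. Each chart maps
to a chart of $\bX(D)$, from which it inherits an orientation.

The orbit of a zero $x$ has arbitrarily small neighbourhoods which admit a
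unique labelling. Indeed, take the product of a small corner with an invariant
neighbourhood of the orbit in its stratum, whose quotient is connected. Every
component of every stratum of this set contains a point over the orbit of $x$,
which determines its label. If the neighbourhood is small enough, these labels
are correct at all its zeros, because the maps to $\Sigma(P)$ are locally
constant.

Consider now the category of charts of $SD$ which cover a given point.
Labellings pull back under maps of charts, once we restrict to the open and
closed subset on which the top stratum has the same label as this point.
Forgetting $(U,\ell)$ is therefore a Grothendieck fibration, and the previous
paragraph shows that its fibres are cofiltered. It induces a homotopy
equivalence of nerves, by Quillen's Theorem A \cite{Quillen}. Next, sending
$(R,\alpha)$ to the image of $\alpha$ in $\bX(D)$ is left adjoint to the
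inclusion of the pairs for which $R$ is initial, so it induces a homotopy
equivalence as well. Both functors preserve the stratum over which a chart lies.
The same arguments thus apply to the charts of a given stratum, and to those
which lie over it.

The contractibility and compatibility conditions for $SD$ therefore follow from
those for $\bX(D)$. In particular, the colimit of the footprints of the charts
of the stratum $R$ maps bijectively to $\cM(\partial^R D)$. This map is a
homeomorphism because the footprints of the charts over $R$ form an open cover.
Hence $SD$ is a presentation.

A morphism $D' \to D$ induces a map of models $\cQ_{D'} \to \cQ_D$, and an
isomorphism $\partial^{R'} D' \cong \partial^R D$ whenever $R'$ maps to $R$.
Transporting $(\alpha,U,\ell)$ along these isomorphisms makes $S$ a functor.
Taking products of labelled open sets defines maps
$SD \times SD' \to S(D \times D')$, which are natural, associative, and
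symmetric. This proves (1).

The action of an automorphism of $D$ on $SD$ is determined by its effect on the
finite category $\cQ_D$, on the sets $I_P$ for the finitely many $P$ which occur
in it, and on the groups $H_i$. This proves (2). The map in (3) is given by the
inclusions of the sets $U$.
\end{proof}

\section{Constructing theories of virtual counts} \label{sec:construction}

\subsection{Virtual chains on sectors}

The only result about virtual chains that we need is the first of the two steps
in the proof of \cite[Theorem 1.9]{A}.

\begin{thm}[Abouzaid, Sections 1.2 and 4.2 of \cite{A}] \label{thm:abouzaid}
There is a zig-zag of monoidal natural transformations from $C^*_{st}$ to the
constant functor $\bQ$, through lax symmetric monoidal functors
$\Kur \to \Ch_{\bQ}$, in which the backward arrows are quasi-isomorphisms. The
induced map on cohomology takes $[\pt/\Gamma]$ to $1/|\Gamma|$.
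\end{thm}

We shorten this zig-zag using the algebra $\Omega$ of polynomial forms on the
interval, whose use as a path object is suggested in \cite[Section 2.7]{A}.
Given monoidal transformations $a \co F_0 \Rightarrow F_1$ and
$b \co F_2 \Rightarrow F_1$, with $b$ a quasi-isomorphism, consider
\begin{equation}
\{ (x,\gamma,y) \in F_0 \oplus (F_1 \otimes \Omega) \oplus F_2
\ : \ \gamma(0) = a(x), \ \gamma(1) = b(y) \}.
\end{equation}
This is a lax symmetric monoidal functor, because $\Omega$ is graded
commutative. Its projection to $F_0$ is a surjective quasi-isomorphism, and its
two maps to $F_1$ agree on cohomology. Repeating this construction, we replace
the zig-zag by monoidal natural transformations
\begin{equation}
C^*_{st} \stackrel{q}{\Longleftarrow} F
\stackrel{\epsilon}{\Longrightarrow} \bQ,
\end{equation}
with the same effect on cohomology, in which $q$ is a surjective
quasi-isomorphism.

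The next proof follows the induction on depth of \cite[Section 2.7]{A}, with an
averaging step to account for the automorphisms of types.

\begin{prop} \label{prop:lift}
There are elements $c(D) \in F(SD)$ of degree $-\dim SD$, indexed by the objects
of $\cD$, such that $q(c(D)) = [SD]$ and the following hold:
\begin{enumerate}
\item[(a)] An isomorphism $D \to D'$ takes $c(D)$ to $\pm c(D')$, according to
its effect on the orientations of the sectors.
\item[(b)] The monoidal structure of $F \circ S$ takes $c(D) \otimes c(D')$ to
$c(D \times D')$.
\item[(c)] $d c(D)$ is the sum of the images of $c(\partial^R D)$, over the
objects $R$ of $\cQ_D$ of codimension $1$, with their boundary orientations.
\end{enumerate}
\end{prop}
\begin{proof}
Define the depth of $D$ to be the largest codimension of an object of $\cQ_D$.
Proper strata have smaller depth, and depth is additive under products. To the
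unit object we assign the unit of $F \circ S$. Assume that $c$ has been
constructed, with the stated properties, in depth less than $k$.

Let $D$ be indecomposable of depth $k$, and let $z$ be the sum appearing in (c).
An arrow of codimension $2$ in $\cQ_D$ has exactly two non-trivial
factorisations, and they induce opposite orientations. Properties (a) and (c) in
smaller depth therefore give $dz = 0$. We also have $q(z) = d[SD]$. Since $q$ is
surjective with acyclic kernel, there is an element $c$ with $q(c) = [SD]$ and
$dc = z$.

The group $\Aut D$ acts on both $z$ and $[SD]$ by the orientation character. By
Lemma \ref{lem:refine}, it acts on $F(SD)$ through a finite group. After
averaging, we may assume that it acts on $c$ by the same character. We make such
a choice for one indecomposable object in each isomorphism class, and transport
it to the others by (a).

If $D$ is decomposable of depth $k$, we choose an isomorphism with a product of
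indecomposable objects, and define $c(D)$ by (a) and (b). This is independent of
the choice, by Lemma \ref{lem:factorisation} and the symmetry of the monoidal
structure on $F \circ S$. Properties (a) and (b) follow, and (c) is the Leibniz
rule.
\end{proof}

We set $\langle D \rangle = \epsilon(c(D)) \in \bQ$, and $\langle D \rangle = 0$
if $\cM(D)$ is empty. This number vanishes unless
$\dim \bX = \sum \deg \tau_i$.

\subsection{The theory associated to a character}

Let $\Bbbk$ be a $\bQ$-algebra, and let $f \co \cB \to \Bbbk$ be a homomorphism
of algebras which vanishes in all non-zero degrees. We define
\begin{equation} \label{eq:count}
\#_f \tX = \sum_{\vec{\tau}} \langle \tX, \vec{\tau} \rangle
\prod_{i \in I_0} \frac{f[\tau_i]}{|\Aut \tau_i|},
\end{equation}
where each $\tau_i$ runs over the isomorphism classes of types, with an
arbitrary choice of orientation. Reversing an orientation changes the sign of
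both $\langle \tX,\vec{\tau} \rangle$ and $f[\tau_i]$, so the choice does not
matter. The sum is finite by Lemma \ref{lem:sector}.

\begin{prop} \label{prop:theory}
The function $\#_f$ satisfies (V1), (V2), and (V3), and vanishes on empty
objects and on objects of non-zero dimension.
\end{prop}
\begin{proof}
Empty objects have empty sectors. Only types of degree $0$ contribute to
\eqref{eq:count}, so the count vanishes unless $\dim \bX = 0$. Properties (V1)
and (V3) follow from (a) and (b) in Proposition \ref{prop:lift}, because
$\epsilon$ is natural and monoidal.

To prove (V2), we apply the chain map $\epsilon$ to (c). For each decoration
$\vec{\tau}$ of $\tX$, this gives
\begin{equation}
\sum_{\operatorname{codim} P = 1} \ \sum_{\sigma}
\langle \partial^{P,\sigma} (\tX,\vec{\tau}) \rangle = 0.
\end{equation}
We multiply by $\prod f[\tau_i]/|\Aut \tau_i|$, sum over $\vec{\tau}$, and
consider the contribution of a fixed stratum $P$.

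Let $J_i \subset I_P$ be the fibre over $i \in I_0$. A type $(H,\nu)$ with a
splitting over $J_i$ determines a family of types $\tau'_j = (H'_j,\nu'_j)$
indexed by $J_i$, together with a subdirect subgroup of $\prod H'_j$, namely the
image of $H$. This is an equivalence of groupoids. Its inverse takes a subdirect
subgroup $K$ to the type $(K,\sum \nu'_j)$, split by the kernels of the
projections. Sums over isomorphism classes, weighted by the inverse of the
number of automorphisms, are preserved by equivalences of groupoids. The
contribution of $P$ is therefore
\begin{equation}
\sum_{\vec{\tau}\,'}
\frac{\langle \partial^P \tX, \vec{\tau}\,' \rangle}
{\prod_{j \in I_P} |\Aut \tau'_j|}
\ \prod_{i \in I_0} \
\sum_{\substack{K \subset \prod_{j \in J_i} H'_j \\ \textrm{subdirect}}}
f \Big[ K, \sum_{j \in J_i} \nu'_j \Big].
\end{equation}
By \eqref{eq:product}, the innermost sum is $\prod_{j \in J_i} f[\tau'_j]$. The
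contribution of $P$ is thus $\#_f \partial^P \tX$, which proves (V2).
\end{proof}

\subsection{Computing the normalisation}

For a presentation $\bY$ with a single stratum, write $\chi(\bY)$ for the image
of $[\bY]$ under the map on cohomology of Theorem \ref{thm:abouzaid}. If $\tX$
has a single stratum then $c(D)$ is a cocycle, so Lemma \ref{lem:refine}(3)
gives $\langle D \rangle = \chi(\bX(D))$.

We first apply Proposition \ref{prop:theory} to the character which vanishes on
all non-trivial types. The resulting theory agrees with $\chi$ on presentations
with a single stratum, and hence has the standard normalisation. Applying Lemma
\ref{lem:regular} to this theory, we find that
\begin{equation} \label{eq:finite-set}
\chi(\Gamma,\Phi,0,0) = |\Phi|/|\Gamma|
\end{equation}
for every finite $\Gamma$-set $\Phi$.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:non-unique}]
We proved in Section \ref{sec:relations} that the conditions of Theorem
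\ref{thm:main} are necessary. Let $\Bbbk$ be a $\bQ$-algebra. By Proposition
\ref{prop:polynomial}, we obtain a character $f$ by assigning arbitrary values
to the generators of $\cB$ of degree $0$, and the value $0$ to all other
generators.

The non-empty sectors of $\pt/\Gamma$ have $\nu = 0$, and the sector of type
$(H,0)$ is given by the $\Gamma$-set of injections $H \to \Gamma$. Equations
\eqref{eq:count} and \eqref{eq:finite-set} give
\begin{equation} \label{eq:normalisation}
\#_f(\pt/\Gamma) = \frac{1}{|\Gamma|}
\sum_{\substack{H \subset \Gamma \\ |H| \textrm{ odd}}} f[H,0].
\end{equation}
In particular, $\#_f \pt = 1$. If $\Gamma$ is a non-trivial, directly
indecomposable group of odd order, then $[\Gamma,0]$ is a generator of $\cB$.
The other classes in \eqref{eq:normalisation} are polynomials in generators
$[H',0]$ of smaller order. By induction on the order, we may thus choose the
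values $f[\Gamma,0]$ so that $\#_f(\pt/\Gamma)$ takes any prescribed values on
these groups.

The normalisation of the resulting theory satisfies Conditions (2) and (3),
since they are necessary. On the other hand, a function satisfying these
conditions is determined by its values on the indecomposable groups of odd
order. Indeed, Condition (2) determines it on all groups of odd order, and
Condition (3) then determines $\lambda$ on all groups. This completes the proof
of Theorem \ref{thm:main}.

For Theorem \ref{thm:non-unique}, observe that $\bY_p$ has three non-empty
sectors. They correspond to the trivial type, to a type $(\mu_p,\bC_1)$ of
degree $2$, and to
\begin{equation}
\tau_p = (\mu_{p^2}, \bC_1 - \bC_p).
\end{equation}
The type $\tau_p$ is indecomposable of degree $0$. Its only non-trivial
automorphism is inversion, which reverses the orientations of both $\bC_1$ and
$\bC_p$. Hence $\tau_p$ is orientable, and is one of the generators of $\cB$.
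With the complex orientations, its sector consists of two positively oriented
points, on which $\mu_{p^2}$ acts trivially. We obtain
\begin{equation}
\#_f \bY_p = \chi(\bY_p) + f[\tau_p]/p^2.
\end{equation}
By the last assertion of Proposition \ref{prop:polynomial}, the values
$f[\tau_p]$ do not affect \eqref{eq:normalisation}. They may be chosen freely
and independently for all odd primes $p$, which proves the theorem.
\end{proof}

\begin{thebibliography}{BX22b}

\bibitem[Abo22]{A}
M.~Abouzaid, \emph{An axiomatic approach to virtual chains}, arXiv:2201.02911.

\bibitem[AB24]{AB}
M.~Abouzaid and S.~Bai, \emph{Bordism and resolution of singularities},
arXiv:2412.04451.

\bibitem[BX22a]{BX1}
S.~Bai and G.~Xu, \emph{A new transversality condition on orbifolds and
integer-valued Gromov--Witten type invariants}, arXiv:2201.02688.

\bibitem[BX22b]{BX2}
S.~Bai and G.~Xu, \emph{Arnold conjecture over integers}, arXiv:2209.08599.

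\bibitem[BX26]{BX3}
S.~Bai and G.~Xu, \emph{Integral Hamiltonian Floer theory: Foundations},
arXiv:2606.15847.

\bibitem[Dru94]{Druschel}
K.~S.~Druschel, \emph{Oriented orbifold cobordism}, Pacific J. Math.
\textbf{164} (1994), 299--319.

\bibitem[FT63]{FT}
W.~Feit and J.~G.~Thompson, \emph{Solvability of groups of odd order}, Pacific
J. Math. \textbf{13} (1963), 775--1029.

\bibitem[FO99]{FO}
K.~Fukaya and K.~Ono, \emph{Arnold conjecture and Gromov--Witten invariant},
Topology \textbf{38} (1999), 933--1048.

\bibitem[HP82]{HP}
W.-C.~Hsiang and W.~Pardon, \emph{When are topologically equivalent orthogonal
transformations linearly equivalent?}, Invent. Math. \textbf{68} (1982),
275--316.

\bibitem[Joy07]{Joyce}
D.~Joyce, \emph{Kuranishi homology and Kuranishi cohomology}, arXiv:0707.3572.

\bibitem[Kis64]{Kister}
J.~M.~Kister, \emph{Microbundles are fibre bundles}, Ann. of Math. \textbf{80}
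(1964), 190--199.

\bibitem[Kwu64]{Kwun}
K.~W.~Kwun, \emph{Uniqueness of the open cone neighborhood}, Proc. Amer. Math.
Soc. \textbf{15} (1964), 476--479.

\bibitem[MR88]{MR}
I.~Madsen and M.~Rothenberg, \emph{On the classification of $G$-spheres I:
equivariant transversality}, Acta Math. \textbf{160} (1988), 65--104.

\bibitem[Mil64]{Milnor}
J.~Milnor, \emph{Microbundles I}, Topology \textbf{3} (1964), suppl.~1, 53--80.

\bibitem[Par16]{Pardon}
J.~Pardon, \emph{An algebraic approach to virtual fundamental cycles on moduli
spaces of pseudo-holomorphic curves}, Geom. Topol. \textbf{20} (2016),
779--1034.

\bibitem[Qui73]{Quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math.
\textbf{341}, Springer, 1973, 85--147.

\bibitem[Rez22]{Rez}
S.~Rezchikov, \emph{Integral Arnol'd conjecture}, arXiv:2209.11165.

\bibitem[SE62]{SE}
N.~E.~Steenrod and D.~B.~A.~Epstein, \emph{Cohomology operations}, Ann. of Math.
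Studies \textbf{50}, Princeton University Press, 1962.

\bibitem[Tsu71]{T}
A.~Tsuchiya, \emph{Characteristic classes for PL micro bundles}, Nagoya Math. J.
\textbf{43} (1971), 169--198.

\bibitem[Was69]{W}
A.~G.~Wasserman, \emph{Equivariant differential topology}, Topology \textbf{8}
(1969), 127--150.

\end{thebibliography}

\end{document}
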